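\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Obstructed bundles without spectral covers]{Obstructed bundles on a
quintic surface without spectral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14D20; Secondary 14B05, 14J29}

\keywords{Vector bundle, Quintic surface, Moduli space, Obstruction,
Ordinary double point}

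\begin{abstract}
Mestrano and Simpson proved that the moduli space of stable rank two bundles of
odd degree on a very general quintic surface is good for $c_2\geq 10$, that
this bound is sharp, and that for $c_2\geq 11$ it has transverse ordinary
double points along the biggest component of its singular locus. We give a
short proof, in which an argument with $2\times 2$ matrices replaces the study
of spectral surfaces and their Picard varieties.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of stable bundles on a surface, constructed by Maruyama
\cite{Maruyama} and Gieseker \cite{Gieseker}, are {\em good} when $c_2$ is
large: each irreducible component is generically smooth of the expected
dimension. This is due to Donaldson \cite{Donaldson}, Zuo \cite{Zuo} and
O'Grady \cite{OGradyBasic}, and O'Grady \cite{OGradyQuest} asked where the
good range begins.

Mestrano and Simpson \cite{MS1} found the answer for the moduli space
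$M_X(2,-1,d)$ of rank two bundles with determinant $\Oo_X(-1)$ and $c_2=d$ on
a very general quintic surface $X\subset\pp^3$. It is good for $d\geq 10$, and
not good for $4\leq d\leq 9$. They showed furthermore that for $d\geq 11$ the
singular locus has a unique component of biggest dimension, that this
dimension is $3d-11$, and that the transverse singularity at a general point
of this component is an ordinary double point. The purpose of this note is to
give a simpler proof of all of these statements, which are collected in
Theorem \ref{main}.

Let us recall the known argument. The dual of the obstruction space of $E$
consists of the trace-free maps $\phi:E\rightarrow E\otimes K_X$. Following
Donaldson and Zuo, one attaches to $\phi$ a spectral double cover of $X$, which
may be non-reduced, reducible or integral. In \cite{MS1} the first case is
treated by extensions and the second by elementary transformations. In the
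third, $E$ comes from a line bundle on a resolution of the cover, and one has
to bound the irregularity of this resolution, whatever the singularities of
the branch curve. The original proof of that bound contained an error, which
was corrected in \cite[\S 10]{MS2} by showing that the irregularity vanishes.
Pal \cite{Pal} follows the same route on a sextic. Earlier, Nijsse
\cite{Nijsse} had obtained goodness on the quintic for $d\geq 13$ by deforming
to the boundary.

We bound tangent spaces instead. If $\phi$ survives in a first order
deformation $\eta$ of $E$, the commutator of $\eta$ and $\phi$ is zero in
cohomology. So is their anticommutator, because the anticommutator of two
trace-free $2\times 2$ matrices is scalar. Therefore $\eta\phi=0$. When the
curve $\det\phi=0$ is reduced, the solutions of this linear equation are
controlled by a trace and an eigenvalue, which are sections of line bundles on
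the curve and on its normalization. Counting sections gives at most $17$
dimensions (Lemma \ref{key}). This is enough, since the expected dimension is
at least $20$. No spectral cover, resolution of a surface, Picard variety,
Lefschetz theorem or Hodge theory is needed.

If $\det\phi$ does not define a reduced curve, then $E(1)$ has a section $s$.
In general the obstruction space is then a line. We observe that the quadratic
obstruction is, up to sign, the square of $\eta s$ for the Serre pairing on
$H^1(E(1))$. This replaces the analysis of the map $Ad(\phi)$ in
\cite[\S\S 3, 5.3]{MS1}, and leads to the local equation
$x_1^2+\cdots+x_{d-8}^2=0$ (Proposition \ref{local}). The same equation, read
at $d=9$ and $d=8$, recovers the generically non-reduced component and the
generically smooth component of excess dimension which \cite{MS1} found for
these values.

Here is what we take from earlier work. The use of the Serre construction, the
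hypothesis of Proposition \ref{local} and the idea of comparing the rank $d-8$
with the dimension $3d-11$ come from \cite{MS1}. The count in Lemma
\ref{count} is that of \cite[Proposition 1.1]{Nijsse} and \cite[\S 7.1]{MS1}.
Subtracting an eigenvalue from $\phi$, as in Lemma \ref{reduced}, is a known
device, see \cite[\S 2]{Pal}. The commutator with $\phi$ is used to study
singularities in \cite{MS1} and by Yamada \cite{Yamada}, and the passage to the
normalization in Lemma \ref{key} resembles the classical estimate for the
dimension of a Severi variety. No result of these papers is assumed below.
Besides basic sheaf theory we use Kuranishi theory, the Serre construction,
the splitting lemma, and the theorems of Fogarty and Brian\c{c}on on Hilbert
schemes, each stated where it is needed.

We do not revisit the separate irreducibility results of \cite{MS1} for
$d\leq 9$. Also, our auxiliary bound $17$ is cruder than the bound $9$ of
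\cite{MS2}; this makes no difference to the theorem.

\section{Obstructions on a quintic surface}

Let $X\subset\pp^3$ be a smooth complex quintic surface whose Picard group is
generated by $\Oo_X(1)$. A very general quintic has this property, by the
Noether--Lefschetz theorem, and no other genericity is required. We have
$K_X=\Oo_X(1)$, $H^1(\Oo_X(n))=0$ for all $n$, $h^0(\Oo_X(1))=4$ and
$h^0(\Oo_X(2))=10$.

Fix $d\geq 4$. Tensoring with $\Oo_X(1)$ identifies $M_X(2,-1,d)$ with the
moduli scheme $M$ of stable rank two bundles $E$ such that
$$
\det E=\Oo_X(1)=K_X,\qquad c_2(E)=d .
$$
{\em We use this normalization from now on.} Stability is equivalent to
$H^0(E(-1))=0$. Let $V_d\subset M$ be the closed subset where $H^0(E)\neq 0$.
The wedge product identifies $E$ with $E^{\ast}\otimes K_X$, so Serre duality
and Riemann--Roch give
\begin{equation}
\label{euler}
2h^0(E)-h^1(E)=10-d .
\end{equation}

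Write $\End^0(E)$ for the sheaf of trace-free endomorphisms. The Zariski
tangent space $T_EM$ is $H^1(\End^0(E))=H^1(\End(E))$. The obstruction space
$H^2(\End^0(E))$ is dual, by the trace pairing, to $H^0(\End^0(E)(1))$. As in
\cite{MS1}, elements of the latter space are called {\em co-obstructions}, and
$E$ is {\em potentially obstructed} if it has a nonzero one. By Riemann--Roch,
\begin{equation}
\label{tangent}
\dim T_EM=4d-20+h^0(\End^0(E)(1)).
\end{equation}

Kuranishi theory \cite[\S 6.4]{DK}, \cite[Chapter IV]{FM} says that the
analytic germ of $M$ at $E$ is the zero scheme of a holomorphic map germ
\begin{equation}
\label{kuranishi}
\kappa:(T_EM,0)\rightarrow H^2(\End^0(E)),\qquad
\kappa(\eta)=\eta\cup\eta+O(|\eta|^3),
\end{equation}
where the cup product is formed using composition. Thus every component of $M$
has dimension at least the {\em expected dimension} $4d-20$, and $M$ is smooth
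of this dimension at any point which is not potentially obstructed.

\begin{lemma}
\label{product}
If a co-obstruction $\phi$ extends to the first order deformation of $E$
given by $\eta\in T_EM$, then $\eta\phi=0$ in $H^1(\End(E)(1))$.
\end{lemma}
\begin{proof}
Represent $\eta$ by a trace-free \v{C}ech cocycle $(\eta_{ij})$, so that the
deformation is glued by $1+\epsilon\eta_{ij}$. An extension of $\phi$ is given
by local maps $\phi+\epsilon\psi_i$ with
$$
\eta_{ij}\phi-\phi\eta_{ij}=\psi_i-\psi_j .
$$
Trace-free $2\times 2$ matrices satisfy $ab+ba=\tr(ab)\cdot 1$, so we also have
$$
\eta_{ij}\phi+\phi\eta_{ij}=\tr(\eta_{ij}\phi)\cdot 1 .
$$
This cocycle is a coboundary too, since $H^1(\Oo_X(1))=0$. Add the two
equations.
\end{proof}

\section{The case of bundles without sections}

Let $\phi$ be a nonzero co-obstruction of $E\in M$. Put
$\beta:=-\det\phi\in H^0(\Oo_X(2))$, so that $\phi^2=\beta\cdot 1$.

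\begin{lemma}
\label{reduced}
If $H^0(E)=0$, then $\beta$ is nonzero and its divisor is reduced.
\end{lemma}
\begin{proof}
By the hypothesis on the Picard group, a non-reduced member of $|\Oo_X(2)|$ is
twice a plane section. So if the conclusion fails, then $\beta=\alpha^2$ with
$\alpha\in H^0(\Oo_X(1))$, possibly zero. The map
$\phi-\alpha:E\rightarrow E(1)$ has determinant $\alpha^2-\beta=0$, and it is
nonzero because its trace-free part is $\phi$. Its image is thus a torsion-free
quotient of $E$ of rank one. By stability the double dual of the image is
$\Oo_X(k)$ with $k\geq 1$. This double dual injects into $E(1)$, so
$H^0(E)\neq 0$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{key}
Suppose that $\beta$ defines a reduced curve $D$. Then the space
$$
N:=\{\eta\in H^1(\End(E))\;:\;\eta\phi=0\mbox{ in }H^1(\End(E)(1))\}
$$
has dimension at most $17$.
\end{lemma}
\begin{proof}
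Let $\Qq\subset\End(E)(2)|_D$ be the image of $\End(E)(1)$ under the map of
sheaves $\psi\mapsto\psi\phi|_D$. A local section $\psi$ is in the kernel when
$\psi\phi=a\beta=a\phi^2$ for some endomorphism $a$. As $\phi$ is generically
invertible, this means $\psi=a\phi$, and we get an exact sequence
$$
0\rightarrow\End(E)\stackrel{\cdot\phi}{\longrightarrow}\End(E)(1)
\rightarrow\Qq\rightarrow 0 .
$$
Here $h^0(\End(E))=1$. Also $h^0(\End(E)(1))\geq 5$, counting $\phi$ and the
scalar multiplications by linear forms. The long exact sequence gives
\begin{equation}
\label{NQ}
\dim N\leq h^0(\Qq)-4 .
\end{equation}

The trace sends $H^0(\Qq)$ to $H^0(\Oo_D(2))$, which has dimension $9$ because
$H^1(\Oo_X)=0$. Suppose $\theta\in H^0(\Qq)$ has trace zero, and write locally
$\theta=\psi\phi|_D$. At a smooth point of $D$ the matrix $\phi$ is nilpotent.
It is nonzero there, since otherwise $\beta$ would vanish to order two. In a
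suitable basis of the fiber we therefore have
$$
\phi=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\psi=\begin{pmatrix}\lambda&\ast\\ \mu&\ast\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&\lambda\\0&\mu\end{pmatrix}.
$$
The trace condition says that $\mu=0$. Hence $\theta=\lambda\phi$, and
$\lambda$ is an eigenvalue of $\psi$.

The equation $\theta=\lambda\phi$ defines $\lambda$ as a section of $\Oo_D(1)$
over the smooth locus of $D$, independently of the choice of $\psi$. Around a
singular point of $D$ we may still choose a regular $\psi$, and then
$$
\lambda^2-\tr(\psi)\lambda+\det(\psi)=0 .
$$
So $\lambda$ is integral over $\Oo_D$, and extends to a regular section on the
normalization $\tilde D$. Since $D$ is reduced, $\lambda$ determines $\theta$.
We have embedded the kernel of the trace linearly in
$H^0(\Oo_{\tilde D}(1))$.

The curve $\tilde D$ has one component of degree $10$ or two of degree $5$. A
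line bundle of degree $e\geq 0$ on a smooth connected projective curve has at
most $e+1$ independent sections, so $h^0(\Oo_{\tilde D}(1))\leq 12$. Thus
$h^0(\Qq)\leq 9+12$, and \eqref{NQ} gives $\dim N\leq 17$.
\end{proof}

\begin{corollary}
\label{seventeen}
The locus of potentially obstructed bundles in $M-V_d$ has dimension at most
$17$.
\end{corollary}
\begin{proof}
Take an irreducible component of this locus, with its reduced structure. It
has a smooth dense open subset $S$ on which $h^0(\End^0(E)(1))$ is constant. A
universal bundle exists \'etale locally on $S$, and by Grauert's base change
theorem every co-obstruction at a point $E\in S$ extends over a neighborhood of
$E$ in this family. Fix a nonzero one, $\phi$. Then $T_ES\subset N$ by Lemma
\ref{product}, and $\dim N\leq 17$ by Lemmas \ref{reduced} and \ref{key}.
\end{proof}

\section{The case of bundles with a section}

\subsection{The space of extensions}
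\label{sec-serre}

We recall the Serre construction \cite[\S 5.1]{HL}. By stability, a nonzero
section $s$ of $E\in M$ cannot vanish along a curve. Its zero scheme $P$ is
then a local complete intersection of length $d$, and there is a nonsplit exact
sequence
\begin{equation}
\label{serre}
0\rightarrow\Oo_X\stackrel{s}{\rightarrow}E\rightarrow\Jj_P(1)\rightarrow 0 .
\end{equation}
Conversely, a bundle in such a sequence has $H^0(E(-1))=0$, so it belongs to
$V_d$. For any subscheme $P$ of length $d$, duality gives
$$
\Ext^1(\Jj_P(1),\Oo_X)=H^1(\Jj_P(2))^{\ast}
=\ker\left(H^0(\Oo_P(2))^{\ast}\rightarrow H^0(\Oo_X(2))^{\ast}\right),
$$
and the description as a kernel holds equally for a flat family of subschemes
over an affine base. If $P$ is reduced, a locally free extension exists exactly
when $P$ has the {\em Cayley--Bacharach property}: any quadric through all but
one of its points contains the remaining point.

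The Hilbert scheme $\Hilb_d(X)$ is smooth and irreducible of dimension $2d$
\cite{Fogarty}. The pairs $(P,[\xi])$ with
$0\neq\xi\in H^0(\Oo_P(2))^{\ast}$ form a $\pp^{d-1}$-bundle over it, of
dimension $3d-1$. Let $\Sigma_d$ be the subset where $\xi$ vanishes on
$H^0(\Oo_X(2))$ and the resulting extension is locally free. The first
condition is locally given by $10$ equations and the second is open, so
\begin{equation}
\label{lower}
\mbox{every irreducible component of $\Sigma_d$ has dimension $\geq 3d-11$.}
\end{equation}
The middle term of \eqref{serre} defines a morphism $\Sigma_d\rightarrow M$
with image $V_d$. The points of its fiber over $E$ are the lines in $H^0(E)$.

\subsection{The local equation}

\begin{proposition}
\label{local}
Suppose $E$ is a bundle in an extension \eqref{serre} with
$H^0(\Jj_P^2(2))=0$. Then $d\geq 8$, and the analytic germ of the scheme $M$ at
$E$ is isomorphic to the germ at the origin of
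$$
\{(x,y)\in\cc^{d-8}\times\cc^{3d-11}\;:\;x_1^2+\cdots+x_{d-8}^2=0\},
$$
in such a way that $V_d$ corresponds to the subset $x=0$. When $d=8$ there is
no equation.
\end{proposition}
\begin{proof}
No nonzero linear form vanishes on $P$, as its square would be a section of
$\Jj_P^2(2)$. So $h^0(E)=1$, and $h^1(E)=d-8$ by \eqref{euler}.

A trace-free endomorphism $a$ satisfies $u\wedge av=-au\wedge v$. Identify
$\Sym^2E$ with $\End^0(E)(1)$ by letting a product $uw$ act as
$v\mapsto\frac12\left((u\wedge v)w+(w\wedge v)u\right)$. For local sections
$a,b$ of $\End^0(E)$ and $w$ of $E$, we then have
\begin{equation}
\label{traces}
\tr\left((sw)\circ a\right)=w\wedge as,\qquad
\tr\left(s^2\circ ab\right)=s\wedge abs=-as\wedge bs .
\end{equation}

Since $\Jj_P$ is locally generated by a regular sequence,
$\Sym^2\Jj_P=\Jj_P^2$. The symmetric square of \eqref{serre} is therefore
$$
0\rightarrow E\stackrel{s}{\rightarrow}\Sym^2E\rightarrow\Jj_P^2(2)
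\rightarrow 0 .
$$
The hypothesis now has two consequences. First, $s^2$ spans the space of
co-obstructions. Second, $s:H^1(E)\rightarrow H^1(\Sym^2E)$ is injective. By
the first formula in \eqref{traces}, the Serre dual of this injection is
$$
T_EM\rightarrow H^1(E),\qquad\eta\mapsto\eta s ,
$$
which is thus surjective.

By \eqref{tangent} and \eqref{kuranishi}, $M$ is defined in
$T_EM\cong\cc^{4d-19}$ by the single function $f$ obtained by pairing $\kappa$
with $s^2$. The second formula in \eqref{traces}, applied to $a=\eta_{ij}$ and
$b=\eta_{jk}$, shows that the quadratic term of $f$ is
$$
\eta\mapsto-\langle\eta s,\eta s\rangle .
$$
Here $\langle\,,\rangle:H^1(E)\times H^1(E)\rightarrow H^2(K_X)=\cc$ is induced
by the wedge product. This pairing is nondegenerate by Serre duality, and
symmetric because both the wedge product and the cup product in degree one are
skew. So the quadratic term has rank $d-8$. The splitting lemma
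\cite[Theorem I.2.47]{GLS} says that in suitable holomorphic coordinates
$$
f=x_1^2+\cdots+x_{d-8}^2+g(y),\qquad y\in\cc^{3d-11}.
$$

Every bundle in $V_d$ is potentially obstructed, the square of a nonzero
section being a nonzero co-obstruction. By \eqref{tangent} its tangent space
has dimension at least $4d-19$. Hence $df$ vanishes at all points of $V_d$
near $E$, and the germ of $V_d$ is contained in $\{x=0,\;g(y)=0\}$. On the
other hand, $\Sigma_d\rightarrow V_d$ is bijective over the open neighborhood
of $E$ where $h^0=1$, so this germ has dimension at least $3d-11$ by
\eqref{lower}. It follows that $g=0$ and that $V_d$ is the subset $x=0$.
\end{proof}

\section{Examples for $d\leq 9$}

\begin{proposition}
\label{small}
For $4\leq d\leq 9$, the space $M$ is nonempty and none of its components is
good. For $d=8$ it has a generically smooth component of dimension $13$, and
for $d=9$ a generically non-reduced component of dimension $16$.
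\end{proposition}
\begin{proof}
By \eqref{euler}, every $E\in M$ has a nonzero section $s$, and hence the
nonzero co-obstruction $v\mapsto(s\wedge v)s$. So $\dim T_EM>4d-20$ at every
point, and no component is good.

To obtain bundles, choose $d$ distinct points in the intersection of $X$ with a
transverse curve. For $d=4,5$ use a line, and for $d=6,7$ a smooth conic. For
$d=8,9$ use two skew lines, taking at least four points on each. A quadric
through three points of a line, or five points of a smooth conic, contains that
curve. In each case the set $P$ thus has the Cayley--Bacharach property, and
$M$ is nonempty.

For $d=8,9$, let $q$ be a quadratic form whose restriction to $X$ is a section
of $\Jj_P^2(2)$. It vanishes on both lines. At a point of $P$, its differential
vanishes on the tangent plane of $X$ and on a transverse line, so it is zero.
Since $P$ spans $\pp^3$, the kernel of $q$ is all of $\cc^4$, that is, $q=0$.
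Proposition \ref{local} now gives the local model $\cc^{13}$ for $d=8$, and
$\{x_1^2=0\}\subset\cc^{17}$ for $d=9$.
\end{proof}

\section{Dimension estimates and the singular locus}

Write $\Sigma_d=\Sigma_d^{\circ}\sqcup\Sigma_d'$, where $\Sigma_d^{\circ}$ is
the open subset on which $P$ lies on no quadric. This open subset is denoted
$\Sigma_d^{10}$ in \cite{MS1}.

\begin{lemma}
\label{count}
We have $\dim\Sigma_d'\leq 2d-1$. The set $\Sigma_d^{\circ}$ is empty for
$d\leq 10$. For $d\geq 11$ it is nonempty, irreducible of dimension $3d-11$,
and dense in $\Sigma_d$.
\end{lemma}
\begin{proof}
Put $m:=h^0(\Jj_P(2))$. The extension classes $\xi$ for a given $P$ form a
vector space of dimension $d-10+m$.

Brian\c{c}on's theorem \cite{Briancon} says that the subschemes of length $n$
supported at a given point of a smooth surface form a family of dimension
$n-1$. So the subschemes of length $d$ supported at $r$ variable points of a
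given curve depend on at most $r+(d-r)=d$ parameters. The pairs $(D,P)$ with
$D\in|\Oo_X(2)|$ and $P\subset D$ therefore form a family of dimension at most
$9+d$. A subscheme with $m\geq 1$ occurs in a $\pp^{m-1}$ of such pairs. Hence
the part of $\Sigma_d'$ with a given value of $m$ has dimension at most
$$
(9+d)-(m-1)+(d-11+m)=2d-1 .
$$

If $m=0$ and $d\leq 10$, there is no nonzero $\xi$. If $d\geq 11$, then
$\Sigma_d^{\circ}$ is open in a $\pp^{d-11}$-bundle over an open subset of
$\Hilb_d(X)$. It is nonempty: among $d$ general points of $X$, no $d-1$ lie on
a quadric, so the Cayley--Bacharach property holds. Thus it is irreducible of
dimension $3d-11$. It is dense by \eqref{lower}, since $2d-1<3d-11$.
\end{proof}

\begin{theorem}[Mestrano--Simpson]
\label{main}
Let $X\subset\pp^3$ be a smooth quintic surface whose Picard group is generated
by $\Oo_X(1)$, and let $M\cong M_X(2,-1,d)$ be as above.
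\begin{enumerate}
\item If $d\geq 10$, every irreducible component of $M$ is generically smooth
of dimension $4d-20$. This fails for each $d$ with $4\leq d\leq 9$.
\item If $d\geq 11$, then $V_d$ is nonempty and irreducible of dimension
$3d-11$. It is the closure of the locus of bundles \eqref{serre} for which $P$
lies on no quadric. It is an irreducible component of the singular locus of
$M$, and every other component has strictly smaller dimension.
\item If $d\geq 11$, the singularity of $M$ transverse to $V_d$ at a general
point of $V_d$ is the ordinary double point $x_1^2+\cdots+x_{d-8}^2=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d\geq 10$. Then $2d-1\leq 3d-11$, so $\dim V_d\leq 3d-11$ by Lemma
\ref{count}. By Corollary \ref{seventeen}, the remaining potentially obstructed
bundles form a set of dimension at most $17$. Since
$$
17<3d-11<4d-20 ,
$$
a general point of any component of $M$ is not potentially obstructed. Together
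with Proposition \ref{small}, this proves (1). In particular $M$ has pure
dimension $4d-20$. By \eqref{tangent} its singular locus is exactly the
potentially obstructed locus, and so contains $V_d$.

Let $d\geq 11$. By Lemma \ref{count}, $V_d$ is nonempty and irreducible, and
the image of $\Sigma_d^{\circ}$ contains a dense open subset of it. At points
of this image we have $H^0(\Jj_P^2(2))\subset H^0(\Jj_P(2))=0$, so Proposition
\ref{local} applies. It gives (3) and $\dim V_d=3d-11$. Finally, a component of
the singular locus which is not contained in $V_d$ has dimension at most
$17<3d-11$. This proves (2).
\end{proof}

\end{document}
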